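\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\unif}{\mathbf{UNIF}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}

\begin{document}

\baselineskip=17pt

\begin{center}
{\LARGE Hausdorff gauges and packing dimension\\[6pt]
of the uniform measure on a\\[6pt]
Galton--Watson tree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\small
\noindent{\slshape\bfseries Summary.} Let $\nu$ be the offspring variable of a Galton--Watson tree, with mean $m\in(1,\infty)$. A\"id\'ekon \cite{aidekon} proved that the uniform measure on the boundary has Hausdorff dimension $0$ if $E[\nu\ln\nu]=\infty$. We sharpen this to a necessary and sufficient condition: for $g$ increasing to infinity with $g(t)/t$ nonincreasing, the measure is singular with respect to the Hausdorff measure of gauge $e^{-g(\ln(1/x))}$ exactly when $E[\nu g(\ln\nu)]=\infty$. We also find the upper envelope of minus the logarithm of the mass of a typical ball, and hence the packing dimension, for every offspring law with finite mean. Unlike the Hausdorff dimension, the packing dimension takes all values in $[0,\ln m]$. Finally, we show that the dimension need not vanish when $m=\infty$.

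\medskip

\noindent{\slshape\bfseries R\'esum\'e.} Soit $\nu$ le nombre d'enfants dans un arbre de Galton--Watson, de moyenne $m\in(1,\infty)$. D'apr\`es A\"id\'ekon \cite{aidekon}, la mesure uniforme est de dimension de Hausdorff nulle si $E[\nu\ln\nu]=\infty$. Nous caract\'erisons par une condition de moment les jauges de Hausdorff r\'eguli\`eres pour lesquelles elle est singuli\`ere. Nous calculons aussi sa dimension de packing, qui peut prendre toute valeur de $[0,\ln m]$. Enfin, la dimension n'est pas toujours nulle si $m=\infty$.
\end{quote}

\section{Introduction}

Let $\nu$ be a random variable with law $(q_k,\,k\ge0)$, and let $\cT$ be the corresponding Galton--Watson tree, with root $\varnothing$ and law $\GW$. Except in Theorem \ref{infinite} and its proof, we assume that $m:=E[\nu]\in(1,\infty)$. Leaves are allowed, and expectations of the form $E[\nu\varphi(\nu)]$ are taken over $\{\nu\ge1\}$. The generation of a vertex $u$ is $|u|$, the number of its descendants in generation $|u|+k$ is $Z_k(u)$, and $Z_k:=Z_k(\varnothing)$. A ray is an infinite line of descent $r=(r_0=\varnothing,r_1,\dots)$. The boundary $S(\cT)$ is the set of rays, two rays being at distance $e^{-n}$ if their last common vertex is in generation $n$. The cylinder $[u]$ is the set of rays through $u$.

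The theorem of Seneta \cite{seneta} and Heyde \cite{heyde} provides constants $c_k>0$ with the following properties:
\begin{itemize}
\item[(a)] almost surely, $Z_k(u)/c_k$ has a finite limit $W(u)$ for every $u\in\cT$;
\item[(b)] $W:=W(\varnothing)$ is positive almost surely on the event that $\cT$ is infinite;
\item[(c)] $c_{k+1}/c_k\to m$.
\end{itemize}
By (a) and (c), $mW(u)$ is the sum of $W(v)$ over the children $v$ of $u$.

\bigskip

\noindent{\bf Definition}. When $W>0$, the uniform (or branching) measure is the Borel probability measure on $S(\cT)$ given by
\begin{equation}\label{defunif}
\unif([u]):=\lim_{k\to\infty}\frac{Z_k(u)}{Z_{|u|+k}}=\frac{m^{-|u|}W(u)}{W}.
\end{equation}

We study the quantity
$$
I_n(r):=-\ln\unif([r_n]).
$$
We say that a property holds \emph{at a typical ray} if it holds at $\unif$-a.e.\ ray of $\GW$-a.e.\ infinite tree. The Hausdorff dimension $\dimH$ of a measure is the infimum of the Hausdorff dimensions of the Borel sets of full measure, and its packing dimension $\dimP$ is defined in the same way. Here the packing dimension of a set is the infimum of the numbers $D$ such that the set can be covered by countably many sets of upper box dimension at most $D$.

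If $E[\nu\ln\nu]<\infty$, then $I_n/n\to\ln m$ at a typical ray, so both dimensions equal $\ln m$ (Hawkes \cite{hawkes}; Lyons, Pemantle and Peres \cite{lpp95}). Much more is known under this condition: see \cite{liu}, \cite{mortersshieh}, \cite{shiehtaylor} for exceptional rays, and \cite{wat04}, \cite{wat07}, \cite{duquesne} for exact gauge functions. When $E[\nu\ln\nu]=\infty$, A\"id\'ekon \cite{aidekon} settled a question from \cite{lpp97} by proving that $\liminf I_n/n=0$ at a typical ray, whence $\dimH(\unif)=0$. To our knowledge, this is the best result available in that case. It leaves open how small $I_n$ can be, and it gives no information on $\limsup I_n/n$. We answer both questions, with no regularity assumption on the offspring law.

Call $g:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is nondecreasing and unbounded, and $g(t)/t$ is nonincreasing on $(0,\infty)$. Such a function is positive and continuous on $(0,\infty)$, and $g(ct)\le cg(t)$ for $c\ge1$. Every unbounded nonnegative concave function is admissible. We write $\cH_g$ for the Hausdorff measure with gauge $x\mapsto e^{-g(\ln(1/x))}$.

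\begin{theorem}\label{hausdorff}
Suppose that $E[\nu\ln\nu]=\infty$, and let $g$ be admissible.
\begin{itemize}
\item[(i)] If $E[\nu g(\ln\nu)]=\infty$, then $\liminf_{n} I_n/g(n)=0$ at a typical ray. For $\GW$-a.e.\ infinite tree, $\unif$ is carried by a Borel set of zero $\cH_g$-measure.
\item[(ii)] If $E[\nu g(\ln\nu)]<\infty$, then $\lim_{n} I_n/g(n)=\infty$ at a typical ray. For $\GW$-a.e.\ infinite tree, $\unif$ vanishes on every Borel set of finite $\cH_g$-measure.
\end{itemize}
\end{theorem}

The theorem of \cite{aidekon} is part (i) for the functions $g(t)=\delta t$, $\delta>0$. To describe the large values of $I_n$, we set, for $t\in\mathbb R$ and $x\ge0$,
$$
L(t):=\frac1m E[\nu;\,\nu>m^t],\qquad G(t,x):=\int_{t-x}^tL(s)\,ds.
$$
For admissible $g$, let $\gamma:=\lim_{t\to\infty}g(t)/t$ and
\begin{align*}
J_g(\theta)&:=\int_1^\infty e^{-G(t,\theta g(t))}\,\frac{dg(t)}{g(t)},\\
\kappa(g)&:=\sup\{\theta\in(0,1/\gamma):J_g(\theta)=\infty\},
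\end{align*}
with the conventions $1/0=\infty$ and $\sup\emptyset=0$.

\begin{theorem}\label{packing}
For every offspring law with $m\in(1,\infty)$ and every admissible $g$, we have at a typical ray
$$
\limsup_{n\to\infty}\frac{I_n}{g(n)}=\kappa(g)\ln m.
$$
In particular, for $\GW$-a.e.\ infinite tree,
$$
\frac{\dimP(\unif)}{\ln m}=\sup\Big\{\theta\in(0,1):\int_1^\infty\exp\Big(-\int_{(1-\theta)t}^tL(s)\,ds\Big)\frac{dt}{t}=\infty\Big\}.
$$
\end{theorem}

The Hausdorff dimension jumps from $\ln m$ to $0$ as soon as $E[\nu\ln\nu]=\infty$. The packing dimension drops only for heavier tails, and it does so continuously.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] Suppose that
$$
\lim_{x\to\infty}\frac{\ln x}{\ln\ln\ln x}\,E[\nu;\,\nu>x]=C\in[0,\infty].
$$
Then $\dimP(\unif)=(1-m^{-m/C})\ln m$ for $\GW$-a.e.\ infinite tree. For every $m>1$ and $D\in[0,\ln m]$, there is an offspring law of mean $m$ for which $\dimH(\unif)=0$ and $\dimP(\unif)=D$ almost surely.
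\item[(ii)] If $L$ is regularly varying at infinity with index in $(-1,0]$, then at a typical ray
$$
\limsup_{n\to\infty}\frac{L(n)\,I_n}{\ln\ln(1/L(n))}=\ln m.
$$
\end{itemize}
\end{corollary}

For instance, let $q_k\sim k^{-2}(\ln k)^{-1-\alpha}$. If $\alpha=1$, the Hausdorff dimension is $0$ and the packing dimension is $\ln m$. If $0<\alpha<1$, both are $0$, and at a typical ray
$$
\liminf_{n\to\infty}\frac{(\ln n)^\beta I_n}{n^\alpha}=
\begin{cases}0&\text{if }\beta\le1,\\ \infty&\text{if }\beta>1,\end{cases}
\qquad
\limsup_{n\to\infty}\frac{I_n}{n^\alpha\ln\ln n}=\alpha m(\ln m)^{1+\alpha}.
$$

One might expect the dimension to remain $0$ for still heavier tails. Our last result shows that the assumption $m<\infty$ cannot be removed.

\begin{theorem}\label{infinite}
For every $D\in(0,\infty)$, there is an offspring law with $q_0=0$ and $m=\infty$ such that, almost surely, the limits $\lim_k Z_k(u)/Z_{|u|+k}$ exist and define a measure on $S(\cT)$ with Hausdorff and packing dimension $D$.
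\end{theorem}

As in \cite{aidekon}, $I_n$ is small when the ray is about to meet a vertex with very many children. It is large when the ray avoids such vertices for a long time. We work under the change of measure of \cite{aidekon}, but we do not estimate the numbers of children along the ray. We use instead that the masses of the balls have independent increments, with Laplace transforms that can be computed exactly. When $E[\nu\ln\nu]<\infty$, this independence was found by Watanabe for the usual size-biased measure (\cite{wat04}; see \cite[Lemma 2.2]{wat07}), and it underlies his results on gauges. Section \ref{sect_spine} sets up these tools. Sections \ref{sect_H}, \ref{sect_P} and \ref{sect_inf} prove the three theorems in turn.

\section{The mass of the balls along the spine}\label{sect_spine}

Let $f(s):=E[s^\nu]$ and $\Phi(\lambda):=E[e^{-\lambda W}]$. The branching property gives $\Phi(m\lambda)=f(\Phi(\lambda))$. For $k\in\mathbb Z$, put
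$$
s_k:=\Phi(m^{-k}),\qquad a_k:=E\big[We^{-W/m^k}\big],\qquad \varepsilon_k:=\ln\frac{m}{f'(s_k)}.
$$
Then $0<a_k<\infty$. As $k\to\infty$, $s_k$ increases to $1$, so $\varepsilon_k$ is positive and decreases to $0$. Differentiating the functional equation at $\lambda=m^{-k}$ gives $ma_{k-1}=f'(s_k)a_k$. Hence, for integers $n\ge0$ and $j\ge1$,
\begin{equation}\label{defH}
\frac{a_{n-j}}{a_n}=e^{-H(n,j)},\qquad\text{where}\quad H(n,j):=\sum_{k=n-j+1}^n\varepsilon_k .
\end{equation}
Since $(\varepsilon_k)$ is nonincreasing, $H(n,j)$ is nonincreasing in $n$ and $H(n,j)/j$ is nondecreasing in $j$. Likewise, $G(t,x)$ is nonincreasing in $t$ and $G(t,x)/x$ is nondecreasing in $x$.

We define a probability measure on pairs consisting of a tree and one of its rays by
$$
\bP(d\cT,d\xi):=a_0^{-1}\,We^{-W}\,\GW(d\cT)\,\unif(d\xi),
$$
and write $\bE$ for its expectation. The ray $\xi$ is the spine. Up to the normalization of $W$, this is the measure constructed in \cite{aidekon} from Lynch's derivative martingale \cite{lynch}, in the spirit of \cite{lppconcept}. By (b), a property holds $\bP$-a.s.\ at $\xi$ if and only if it holds at a typical ray. Let
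$$
Y_n:=m^{-n}W(\xi_n),\qquad \Delta_n:=Y_{n-1}-Y_n\ge0,\qquad R_n:=-\frac{\ln Y_n}{\ln m}.
$$
The sequence $(R_n)$ is $\bP$-a.s.\ finite and nondecreasing, and
\begin{equation}\label{IR}
I_n(\xi)=R_n\ln m+\ln W.
\end{equation}
Throughout, $\lambda_j:=m^j-1$.

\begin{proposition}\label{spine}
Under $\bP$, the variables $(\Delta_n,\,n\ge1)$ are independent and $Y_n=\sum_{k>n}\Delta_k$. For every integer $j\ge1$,
\begin{equation}\label{laplace}
\bE\big[e^{-\lambda_jY_n}\big]=e^{-H(n,j)},\qquad
\bE\big[e^{-\lambda_j\Delta_n}\big]=e^{-(\varepsilon_{n-j}-\varepsilon_n)}.
\end{equation}
\end{proposition}

\noindent{\it Proof}. Label the vertices by finite words of integers, as usual. Fix a word $u$ of length $n$, with prefixes $u_1,\dots,u_n=u$. On $\{u\in\cT\}$, let $D_k(u)$ be the sum of $m^{-k}W(v)$ over the siblings $v\ne u_k$ of $u_k$, and let $D(u):=(D_1(u),\dots,D_n(u))$. Then
$$
W=\sum_{k=1}^nD_k(u)+m^{-n}W(u),
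$$
and $(\Delta_1,\dots,\Delta_n)=D(u)$ on $\{\xi_n=u\}$. Under $\GW$ and given $u\in\cT$, the subtree rooted at $u$ has law $\GW$ and is independent of $D(u)$. The restriction of $W\cdot\unif$ to $[u]$ is $m^{-n}W(u)$ times the uniform measure of this subtree. Summing over $u$, we get for bounded measurable $F_1,F_2\ge0$
\begin{multline*}
\bE\big[F_1(\Delta_1,\dots,\Delta_n)\,F_2((Y_{n+i})_{i\ge0})\big]\\
=C_n(F_1)\,E\Big[We^{-W/m^n}\int F_2\big((m^{-n-i}W(r_i))_{i\ge0}\big)\,\unif(dr)\Big],
\end{multline*}
where $C_n(F_1):=a_0^{-1}m^{-n}E\big[\sum_{|u|=n}F_1(D(u))e^{-\sum_kD_k(u)}\big]$.

This product form shows that $(\Delta_1,\dots,\Delta_n)$ is independent of $(Y_{n+i})_{i\ge0}$ for every $n$, so the $\Delta_n$ are independent. The choice $F_1=F_2=1$ gives $C_n(1)=1/a_n$. Therefore
$$
\bE\big[e^{-\lambda_jY_n}\big]=\frac1{a_n}E\big[We^{-(1+\lambda_j)W/m^n}\big]=\frac{a_{n-j}}{a_n},
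$$
which is the first formula by (\ref{defH}). The second follows from the independence of $\Delta_n$ and $Y_n$, because $H(n-1,j)-H(n,j)=\varepsilon_{n-j}-\varepsilon_n$. Finally, $\bE[e^{-\lambda_1Y_n}]=e^{-\varepsilon_n}\to1$, so $Y_n$ decreases to $0$ and $Y_n=\sum_{k>n}\Delta_k$. $\Box$

\bigskip

We next compare $\varepsilon_k$ with the tail of the offspring law.

\begin{lemma}\label{compare}
For every $\rho>1$, there is $\eta>0$ such that for all large $k$,
$$
L(\rho k)-e^{-\eta k}\le\varepsilon_k\le\rho L(k/\rho)+e^{-\eta k}.
$$
\end{lemma}

\noindent{\it Proof}. We have $1-s_{k-1}=1-f(s_k)\sim m(1-s_k)$, so $x_k:=-\ln s_k$ satisfies $x_k=m^{-k+o(k)}$. By the definition of $\varepsilon_k$,
$$
1-e^{-\varepsilon_k}=\frac1mE\big[\nu\big(1-e^{-(\nu-1)x_k}\big)\big].
$$
Restrict the expectation to $\{\nu>m^{\rho k}\}$ for a lower bound, and split it at $\nu=m^{k/\rho}$ for an upper bound. This gives
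$$
L(\rho k)-e^{-(m^{\rho k}-1)x_k}\le1-e^{-\varepsilon_k}\le L(k/\rho)+m^{k/\rho}x_k.
$$
Both error terms decay at least exponentially. Since $\varepsilon_k\to0$, we also have $1-e^{-\varepsilon_k}\le\varepsilon_k\le\rho(1-e^{-\varepsilon_k})$ for large $k$. $\Box$

\bigskip

The passage from masses of balls to gauges and dimensions is classical. We include the argument because our trees have unbounded degrees.

\begin{lemma}\label{cover}
Let $\omega$ be a Borel probability measure on the boundary of a locally finite tree, let $I^\omega_n(r):=-\ln\omega([r_n])$, and let $g$ be admissible.
\begin{itemize}
\item[(i)] Suppose that $\liminf I^\omega_n/g(n)$ is $\omega$-a.e.\ equal to a constant $a\in[0,\infty]$. If $a<1$, then $\omega$ is carried by a Borel set of zero $\cH_g$-measure. If $a>1$, then $\omega$ vanishes on Borel sets of finite $\cH_g$-measure.
\item[(ii)] If $\limsup I^\omega_n/n$ is $\omega$-a.e.\ equal to a finite constant $D$, then $\dimP(\omega)=D$.
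\end{itemize}
\end{lemma}

\noindent{\it Proof}. (i) Let $a<b<1$, and let $A$ be the set where the lower limit is $a$. Fix $N$. For $r\in A$, take the cylinder $[r_n]$ with $n\ge N$ minimal such that $I_n^\omega(r)\le bg(n)$. These cylinders cover $A$, any two are equal or disjoint, and each satisfies $e^{-g(n)}\le e^{-(1-b)g(N)}\omega([r_n])$. Summing and letting $N\to\infty$ gives $\cH_g(A)=0$.

Now let $1<b<a$. The sets $A_N:=\{I^\omega_n\ge bg(n)\text{ for all }n\ge N\}$ contain no atom and increase to a set of full measure. A set of diameter $e^{-n}\le e^{-N}$ which meets $A_N$ lies in a cylinder of mass at most $e^{-(b-1)g(N)}e^{-g(n)}$. Hence $\omega(B\cap A_N)\le e^{-(b-1)g(N)}\cH_g(B)$ for every Borel set $B$, and we let $N\to\infty$.

(ii) For $D'>D$, the set $\{I_n^\omega\le D'n\text{ for all }n\ge N\}$ meets at most $e^{D'n}$ cylinders of generation $n\ge N$. The union of these sets over $N$ has full measure, so $\dimP(\omega)\le D'$.

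Conversely, let $F$ have upper box dimension less than $D''$, where $D''<D'<D$. We may take $F$ closed. For large $n$, it meets at most $e^{D''n}$ cylinders of generation $n$, so $\omega(F\cap\{I_n^\omega>D'n\})\le e^{-(D'-D'')n}$. By the Borel--Cantelli lemma, $\omega(F)=0$. Hence every set of packing dimension less than $D$ is $\omega$-null. $\Box$

\section{Proof of Theorem \ref{hausdorff}}\label{sect_H}

Let $\pi_i:=\varepsilon_{i-1}-\varepsilon_i\ge0$, so that $\varepsilon_k=\sum_{i>k}\pi_i$. We first prove a test in terms of this sequence.

\begin{proposition}\label{lower}
Let $g$ be admissible.
\begin{itemize}
\item[(i)] If $\sum_{i\ge1}\pi_ig(i)=\infty$, then $\liminf R_n/g(n)=0$, $\bP$-a.s.
\item[(ii)] If $\sum_{i\ge1}\pi_ig(i)<\infty$ and $g(t)=o(t)$, then $R_n/g(n)\to\infty$, $\bP$-a.s.
\end{itemize}
\end{proposition}

\noindent{\it Proof}. For $\delta>0$, set $j_n:=\lceil\delta g(n)\rceil$. Both parts rest on the series
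\begin{equation}\label{series}
\sum_{n\ge1}(\varepsilon_{n-j_n}-\varepsilon_n)=\sum_{n\ge1}\ \sum_{n-j_n<i\le n}\pi_i .
\end{equation}

(i) Take $\delta\le1/(2g(1))$. For $i\ge1$, the term $\pi_i$ appears in (\ref{series}) for each $n\in[i,i+j_i)$. So the series diverges, and (\ref{laplace}) gives
\begin{equation}\label{div}
\sum_{n\ge1}\bE\big[1-e^{-\lambda_{j_n}\Delta_n}\big]=\infty.
\end{equation}
We need to show that the divergence comes from large values of $\Delta_n$. With $C_0:=e^m/(m-1)$, we have
$$
1-e^{-x}\le\mathbf 1_{\{x>1\}}+C_0(e^{-x}-e^{-mx}),\qquad x\ge0.
$$
Since $m\lambda_j\le\lambda_{j+1}$, this inequality and (\ref{laplace}) yield
\begin{align}
\bE\big[1-e^{-\lambda_j\Delta_n}\big]
&\le\bP(\lambda_j\Delta_n>1)+C_0\,\bE\big[e^{-\lambda_j\Delta_n}-e^{-\lambda_{j+1}\Delta_n}\big]\nonumber\\
&\le\bP(\lambda_j\Delta_n>1)+C_0\,\pi_{n-j}.\label{tauber}
\end{align}
Admissibility gives $g(n)\le ng(1)$ and $g(n')-g(n)\le(n'-n)g(1)$ for $n'\ge n\ge1$. Hence $j_n\le n$, and for $n'\ge n+2$,
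$$
j_{n'}-j_n<\frac{n'-n}2+1\le n'-n.
$$
So $n\mapsto n-j_n$ is nonnegative and takes each value at most twice. It follows that $\sum_n\pi_{n-j_n}\le2\varepsilon_{-1}<\infty$. By (\ref{div}) and (\ref{tauber}),
$$
\sum_{n\ge1}\bP(\lambda_{j_n}\Delta_n>1)=\infty.
$$
These events are independent, so infinitely many of them occur almost surely. When the $n$-th one occurs, $Y_{n-1}\ge\Delta_n>m^{-j_n}$, that is, $R_{n-1}<j_n$. As $g(n)/g(n-1)\to1$ and $R_n\to\infty$, we get $0\le\liminf R_n/g(n)\le\delta$. Now let $\delta\to0$.

(ii) Let $\delta>0$ be arbitrary. For large $n$ we have $j_n\le n/2$, and then $n-j_n<i\le n$ forces $n<2i$ and $i\le n<i+j_{2i}$. Apart from finitely many terms, (\ref{series}) is therefore at most
$$
\sum_{i\ge1}\pi_ij_{2i}\le\sum_{i\ge1}\pi_i(2\delta g(i)+1)<\infty.
$$
By (\ref{laplace}), $\sum_n(1-e^{-\lambda_{j_n}\Delta_n})$ has finite expectation, so $\sum_n\lambda_{j_n}\Delta_n<\infty$ almost surely. Since $(j_n)$ is nondecreasing,
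$$
\lambda_{j_n}Y_n\le\sum_{k>n}\lambda_{j_k}\Delta_k\longrightarrow0.
$$
Thus $R_n\ge j_n\ge\delta g(n)$ for all large $n$. Now let $\delta\to\infty$. $\Box$

\bigskip

\noindent{\it Proof of Theorem \ref{hausdorff}}. Put $b_k:=g(k+1)-g(k)\in[0,g(1)]$ for $k\ge1$. By Fubini's theorem, for every $c>0$,
\begin{align*}
\sum_{k\ge1}b_k\varepsilon_k&=\sum_{i\ge2}\pi_i\,(g(i)-g(1)),\\
\sum_{k\ge1}b_kL(ck)&=\frac1mE\Big[\nu\Big(g\Big(\Big\lceil\frac{\ln\nu}{c\ln m}\Big\rceil\Big)-g(1)\Big);\,\nu\ge2\Big].
\end{align*}
By admissibility, whatever the value of $c$, the second sum is finite if and only if $E[\nu g(\ln\nu)]<\infty$. Lemma \ref{compare} with $\rho=2$ then shows that
$$
\sum_{i\ge1}\pi_ig(i)<\infty\iff E[\nu g(\ln\nu)]<\infty.
$$
In case (ii) we also have $\gamma=0$, because $g(t)\ge\gamma t$ and $E[\nu\ln\nu]=\infty$. The assertions on $I_n$ now follow from Proposition \ref{lower} and (\ref{IR}). Those on $\cH_g$ follow from Lemma \ref{cover}(i). $\Box$

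\section{Proof of Theorem \ref{packing}}\label{sect_P}

The event that $R_n$ is large involves all the increments after time $n$, so these events are strongly dependent. The same difficulty arises for the lower envelope of partial maxima; see \cite{klass}. We use a second moment argument in the manner of Kochen and Stone \cite{ks}, with weights chosen to absorb the correlations.

\begin{proposition}\label{upper}
Let $(n_k)$ and $(j_k)$ be nondecreasing sequences of positive integers, with $n_k\to\infty$ and $j_k\sim c\rho^k$ for some $c>0$ and $\rho>1$. Write $H_k:=H(n_k,j_k)$.
\begin{itemize}
\item[(i)] If $\sum_ke^{-H_k}<\infty$, then $\bP$-a.s.\ $R_{n_k}\le j_k$ for all large $k$.
\item[(ii)] If $\sum_ke^{-H_k}/(1+H_k)=\infty$, then $\bP$-a.s.\ $\limsup_kR_{n_k}/j_k\ge1$.
\end{itemize}
\end{proposition}

\noindent{\it Proof}. Let $X_k:=\exp(-\lambda_{j_k}Y_{n_k})$, which has mean $p_k:=e^{-H_k}$. In case (i), $\sum_kX_k$ is almost surely finite. Hence $\lambda_{j_k}Y_{n_k}\to\infty$, which proves the claim.

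For (ii), set
$$
w_k:=\frac1{1+H_k},\qquad S_N:=\sum_{k\le N}w_kX_k,\qquad z_N:=\bE[S_N],
$$
so that $z_N\to\infty$. Let $i<k$. The variable $X_i$ is at most $\exp(-\lambda_{j_i}(Y_{n_i}-Y_{n_k}))$. By Proposition \ref{spine}, the latter is independent of $X_k$ and has mean $e^{H(n_k,j_i)-H_i}\le1$. Therefore
\begin{equation}\label{corr}
\bE[X_iX_k]\le p_k\min\big(1,\;p_i\,e^{H(n_k,j_i)}\big).
\end{equation}
Fix $k$, and let $l$ be the smallest $i<k$ with $H(n_k,j_i)>1$, or $l:=k$ if there is none. For $i<l$, (\ref{corr}) gives $\bE[X_iX_k]\le e\,p_ip_k$. For $l\le i<k$, the two monotonicity properties of $H$ give
$$
H_i\ge H(n_k,j_i)\ge\frac{j_i}{j_l}H(n_k,j_l)\ge\frac{j_i}{j_l}.
$$
Hence $\sum_{l\le i<k}w_i\le C_1$, where $C_1:=\sup_l\sum_{i\ge l}j_l/j_i$ is finite by the geometric growth of $(j_i)$. Altogether,
$$
\sum_{i<k}w_i\,\bE[X_iX_k]\le p_k\,(e\,z_{k-1}+C_1).
$$
Since $w_k^2X_k^2\le w_kX_k$, we obtain
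$$
\bE[S_N^2]\le2e\,z_N^2+(1+2C_1)z_N.
$$
The Paley--Zygmund inequality yields $\liminf_N\bP(S_N\ge z_N/2)\ge1/(8e)$. So $\sum_kX_k=\infty$ with positive probability. As $X_k$ is a function of $(\Delta_n,\,n>n_k)$, this is a tail event of an independent sequence, and it has probability one.

In particular, $X_k\ge k^{-2}$ for infinitely many $k$. For these $k$, we have $Y_{n_k}\le2\ln k/(m^{j_k}-1)$, and hence $R_{n_k}\ge(1-o(1))j_k$. $\Box$

\bigskip

\noindent{\it Proof of Theorem \ref{packing}}. Let $\Lambda:=\limsup R_n/g(n)\in[0,\infty]$. By (\ref{IR}), we have to prove that $\Lambda=\kappa(g)$, $\bP$-a.s. The formula for the packing dimension is then the case $g(t)=t$, by Lemma \ref{cover}(ii).

\medskip

\noindent{\it Step 1: comparison of $H$ and $G$}. Let $\rho>1$ and $c<1$. We claim that for all large $n$ and all integers $1\le j\le cn$,
\begin{equation}\label{HG}
G(\rho n,j)-1\le H(n,j)\le G(n/\rho,\rho j)+1.
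\end{equation}
Put $\rho':=\sqrt\rho$. By the monotonicity of $L$ and that of $G(t,x)/x$ in $x$,
\begin{align*}
\sum_{k=n-j+1}^nL(\rho'k)&\ge\frac1{\rho'}G(\rho'(n+1),\rho'j)\ge G(\rho'(n+1),j),\\
\sum_{k=n-j+1}^n\rho L(k/\rho)&\le\rho^2G(n/\rho,j/\rho)\le G(n/\rho,\rho j).
\end{align*}
Apply Lemma \ref{compare} with $\rho'$ and with $\rho$. For large $n$, we have $\rho'(n+1)\le\rho n$, and the error terms summed over $k>(1-c)n$ are less than $1$. This proves (\ref{HG}).

\medskip

\noindent{\it Step 2: discretization}. Fix $\theta\in(0,1/\gamma)$ and $\rho>1$ with $\theta\rho^2\gamma<1$. For $k$ large, choose $t_k>1$ with $g(t_k)=\rho^k$; all sequences and series below start from a large enough index. By admissibility, $t_{k+1}\ge\rho t_k$ and $\rho^k/t_k\to\gamma$. The measure $dg/g$ gives mass $\ln\rho$ to $[t_k,t_{k+1}]$, and on this interval
\begin{equation}\label{discrete}
G(t_{k+1},\theta\rho^k)\le G(t,\theta g(t))\le G(t_k,\theta\rho^{k+1}).
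\end{equation}

\medskip

\noindent{\it Step 3: if $J_g(\theta)<\infty$, then $\Lambda\le\theta$}. Take $n_k:=\lfloor t_{k-1}\rfloor$ and $j_k:=\lceil\theta\rho^{k+1}\rceil$. Then $j_k/n_k\to\theta\rho^2\gamma<1$ and $\rho n_k\le t_k$. By (\ref{HG}),
$$
H_k\ge G(t_k,\theta\rho^{k+1})-1,
$$
so $\sum_ke^{-H_k}<\infty$ by (\ref{discrete}). Proposition \ref{upper}(i) shows that $R_{n_k}\le j_k$ for large $k$. If $n_{k-1}<n\le n_k$, then $R_n\le R_{n_k}$ and $g(n)\ge g(t_{k-2})=\rho^{k-2}$. Hence $\Lambda\le\theta\rho^3$ almost surely, and we let $\rho\to1$.

\medskip

\noindent{\it Step 4: if $J_g(\theta)=\infty$, then $\Lambda\ge\theta$}. Take $n_k:=\lceil t_{k+2}\rceil$ and $j_k:=\lfloor\theta\rho^{k-2}\rfloor$. Then $j_k/n_k\to\theta\rho^{-4}\gamma<1$ and $n_k/\rho\ge t_{k+1}$. By (\ref{HG}),
$$
H_k\le G(t_{k+1},\theta\rho^{k-1})+1\le\rho^{-1}G(t_{k+1},\theta\rho^k)+1,
$$
so $\sum_ke^{-\rho H_k}=\infty$ by (\ref{discrete}). The function $(1+x)e^{-(\rho-1)x}$ is bounded on $[0,\infty)$, so Proposition \ref{upper}(ii) applies. Since $g(n_k)\sim\rho^{k+2}$, it gives $\Lambda\ge\theta\rho^{-4}$ almost surely, and we let $\rho\to1$.

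\medskip

\noindent{\it Step 5: conclusion}. Step 4 gives $\Lambda\ge\kappa(g)$. Step 3 gives $\Lambda\le\kappa(g)$ whenever $\kappa(g)<1/\gamma$. It remains to see that $\Lambda\le1/\gamma$ when $\gamma>0$. By the definition of $\bP$,
$$
\bP\big(W(\xi_n)\le n^{-2}\big)\le\frac1{a_0}E\Big[\sum_{|u|=n}m^{-n}W(u)\mathbf 1_{\{W(u)\le n^{-2}\}}\Big]\le\frac1{a_0n^2}.
$$
By the Borel--Cantelli lemma, $\limsup R_n/n\le1$, which is the required bound. $\Box$

\bigskip

\noindent{\it Proof of Corollary \ref{cor}}. (i) The assumption says that $sL(s)/\ln\ln s\to c:=C/(m\ln m)$. Hence, for $\theta\in(0,1)$,
$$
\frac{G(t,\theta t)}{\ln\ln t}\longrightarrow c\,\ln\frac1{1-\theta}.
$$
The integral $\int^\infty e^{-G(t,\theta t)}dt/t$ diverges if this limit is less than $1$ and converges if it exceeds $1$. The critical value of $\theta$ is therefore $1-e^{-1/c}=1-m^{-m/C}$, read as $1$ if $C=0$ and as $0$ if $C=\infty$.

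The cases $C=0$, $0<C<\infty$ and $C=\infty$ are obtained by taking $q_k$, for $k\ge k_0$, equal respectively to
$$
\frac1{k^2(\ln k)^2},\qquad\frac{C\ln\ln\ln k}{k^2(\ln k)^2},\qquad\frac1{k^2(\ln k)^{3/2}}.
$$
For $k_0$ large, the remaining mass can be divided between $1$ and $\lfloor m\rfloor+1$ so that the mean is $m$. In each case $E[\nu\ln\nu]=\infty$, so $\dimH(\unif)=0$.

(ii) Let $g_0(t):=\ln\ln(1/L(t))/L(t)$ for $t\ge t_0$, with $t_0$ large, and $g_0(t):=g_0(t_0)$ for $t<t_0$. This function is nondecreasing, unbounded, and regularly varying with index less than $1$. Put $g(t):=\sup_{c\ge1}g_0(ct)/c$. Then $g(t)/t=\sup_{s\ge t}g_0(s)/s$, so $g$ is admissible.

A regularly varying function $\varphi$ of negative index satisfies $\sup_{s\ge t}\varphi(s)\sim\varphi(t)$ \cite[Theorem 1.5.3]{bgt}. Hence $g\sim g_0$ and $\gamma=0$. For every $\theta>0$, it follows that
$$
G(t,\theta g(t))\sim\theta g(t)L(t)\sim\theta\ln\ln g(t).
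$$
Comparison with $\int^\infty(\ln y)^{-\theta+o(1)}dy/y$ gives $\kappa(g)=1$. $\Box$

\section{Proof of Theorem \ref{infinite}}\label{sect_inf}

Processes with infinite mean can have irregular growth, as was shown by Schuh and Barbour \cite{sb}. We use a very lacunary offspring law, for which the growth is governed by finitely many subtrees of finite mean.

Let $\mu:=e^D>1$, choose an integer $N_0>2\mu$, and put $N_{k+1}:=N_k^{10}$. Give $\nu$ the value $N_{k+1}$ with probability $\mu/N_k$ for each $k\ge0$, and the value $N_0$ with the remaining probability. Then $m=\infty$, and the probability that $\nu\ge N_{k+1}$ lies between $1/N_k$ and $2\mu/N_k$. A vertex with $N_k$ children is said to have \emph{type} $k$.

For a vertex $u$ of type $k$, let $\cT^*(u)$ consist of $u$, its children of type $k+1$, their children of type $k+2$, and so on. Given the type of $u$, this is a branching process in varying environment. Its offspring laws are binomial with parameters $N_{k+i}$ and $\mu/N_{k+i}$, so they have mean $\mu$ and variance at most $\mu$. The size of its $i$-th generation divided by $\mu^i$ is thus a martingale with second moment at most $K:=1+1/(\mu-1)$. Whatever the type of $u$, the limit $V(u)$ has mean $1$ and second moment at most $K$, and so it is positive with probability at least $1/K$.

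Let $\omega_u$ be the finite measure which is carried by the rays that pass through $u$ and then stay in $\cT^*(u)$, and which satisfies $\omega_u([v])=\mu^{-|v|}V(v)$ for $v\in\cT^*(u)$.

\begin{proposition}\label{skeleton}
Almost surely, there is a finite set $U$ of vertices of the same generation such that $\omega:=\sum_{u\in U}\omega_u$ is nonzero and, for every $v\in\cT$,
$$
\lim_{j\to\infty}\frac{Z_j(v)}{Z_{|v|+j}}=\frac{\omega([v])}{\omega(S(\cT))}.
$$
\end{proposition}

\noindent{\it Proof}. List the vertices in breadth-first order; their types form an i.i.d.\ sequence. For $k\ge1$, let $u_k$ be the first vertex of type at least $k$, let $\tau_k$ be its rank, and let $\sigma_k:=|u_k|$. Let $\mathcal F_k$ be the $\sigma$-field generated by the types in generations $0,\dots,\sigma_k$. Let $O_k$ be the set of vertices of generation $\sigma_k+1$ whose parent has type less than $k$. We claim that almost surely, for all large $k$:
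\begin{itemize}
\item[(A)] $\sigma_{k+1}>\sigma_k$;
\item[(B)] $\#O_k\le N_{k-1}^4$;
\item[(C)] no vertex of $O_k$ has type greater than $k$.
\end{itemize}
The variable $\tau_k$ is geometric with parameter between $1/N_{k-1}$ and $2\mu/N_{k-1}$. By the Borel--Cantelli lemma, $N_{k-1}^{1/2}<\tau_k\le N_{k-1}^2$ for large $k$. There are fewer than $\tau_k$ vertices before generation $\sigma_k$, and each has at most $N_{k-1}$ children. So the number of vertices in generations $0,\dots,\sigma_k$ is at most $N_{k-1}^3<N_k^{1/2}<\tau_{k+1}$. This gives (A) and (B). Given $\mathcal F_k$, the types in later generations are i.i.d. Hence the probability that (B) holds and (C) fails is at most $2\mu N_{k-1}^4/N_k$, which is summable. The claim follows.

Given $\mathcal F_k$, the event $\{V(u_k)>0\}$ has probability at least $1/K$. Since $\sigma_k\to\infty$, the $\sigma$-fields $\mathcal F_k$ together generate the whole tree. L\'evy's zero-one law, applied to $\bigcup_{k\ge k_0}\{V(u_k)>0\}$ for each $k_0$, shows that $V(u_k)>0$ for infinitely many $k$.

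Fix such a $k$, large enough for (A)--(C) to hold from $k$ on. Let $U$ be the set of vertices of type $k$ in generation $\sigma_k$. By (A), $u_k\in U$, so $\omega\ne0$. Since $\cT^*(u_k)$ is infinite, $\sigma_{k+i}\le\sigma_k+i$ for all $i\ge0$, and (A) forces equality. By (A), generation $\sigma_k+i$ has no vertex of type greater than $k+i$. By (C) and induction on $i$, its vertices of type $k+i$ are exactly those which belong to $\bigcup_{u\in U}\cT^*(u)$.

Let $M_i(v)$ be the number of these vertices which descend from $v$. By the definition of $\omega$, we have $\mu^{-(\sigma_k+i)}M_i(v)\to\omega([v])$. By (B), for $i$ large, the number of descendants of $v$ in generation $\sigma_k+i+1$ is
$$
N_{k+i}M_i(v)+O(N_{k+i-1}^4)=N_{k+i}\,\big(M_i(v)+o(1)\big).
$$
Dividing by the same expression for $v=\varnothing$ gives the result. $\Box$

\bigskip

\noindent{\it Proof of Theorem \ref{infinite}}. Condition on $u\in\cT$ and on the type of $u$. Summing over the vertices $v$ of the $i$-th generation of $\cT^*(u)$, we have
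$$
E\Big[\sum_v\mu^{-i}V(v)\mathbf 1_{\{V(v)\notin[i^{-2},\,i^2]\}}\Big]\le\frac{1+K}{i^2}.
$$
By the Borel--Cantelli lemma, almost surely, for every $u\in\cT$ and $\omega_u$-a.e.\ ray $r$, we have $\ln V(r_n)=O(\ln n)$. For such rays,
$$
-\frac1n\ln\omega_u([r_n])\longrightarrow\ln\mu=D.
$$
The measures $\omega_u$, $u\in U$, are carried by disjoint cylinders. So the same limit holds almost everywhere for the probability measure of Proposition \ref{skeleton}. By Lemma \ref{cover}, applied with linear functions $g$, its Hausdorff and packing dimensions both equal $D$. $\Box$

\end{document}
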